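\documentclass[leqno,12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\qed}{\hfill$\square$\medskip}
\newcommand{\pf}{\noindent\emph{Proof. }}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\ve}{\varepsilon}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\begin{document}

\title{\textbf{Classical solutions and time regularity for filtration equations with general Markov generators}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the filtration equation
$$
\partial_tu=L\varphi(u),
$$
where $L$ generates a sub-Markov semigroup on a measure space, $\varphi\in C^{1,\gamma}$ and $\varphi'>0$. We prove that bounded data give rise to classical solutions satisfying $\|\partial_tu\|_\infty\le C\|u_0\|_\infty/t$ for small times if and only if the linear semigroup is analytic in the uniform norm. No symmetry, heat kernel bound or Harnack inequality is assumed, and $\varphi$ need not be convex. The solutions are then smooth or analytic in time whenever $\varphi$ is smooth or analytic. The result applies, with constants independent of the space, to the fractional powers of every sub-Markov generator. In particular, it yields $C^\infty$ solutions for uniformly parabolic fractional diffusion on an arbitrary Riemannian manifold.
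\end{abstract}

\section{Introduction}

The subject of this paper is the regularity of bounded solutions to
\begin{equation}\label{eq:main}
\partial_tu=L\varphi(u)\quad\text{in }X\times(0,\infty),\qquad u(\cdot,0)=u_0 .
\end{equation}
Here $(X,\mu)$ is a $\sigma$-finite measure space and $L$ is a \emph{sub-Markov generator}. This means that $L$ is the adjoint of the generator $L_*$ of a strongly continuous semigroup $S_t$ of positive contractions on $L^1(X)$. We write $P_t=S_t^*$ for the semigroup acting on $L^\infty(X)$, $\|\cdot\|$ for the uniform norm, and $\tau=\tau(t)=\min\{t,1\}$. The nonlinearity satisfies
\begin{equation}\label{eq:phi}
\varphi\in C^{1,\gamma}_{\rm loc}(\R),\quad 0<\gamma<1,\qquad \varphi'>0,\qquad\varphi(0)=0.
\end{equation}
A \emph{classical solution} is a bounded function $u\in C^1((0,\infty);L^\infty)$ such that $\varphi(u(t))\in D(L)$ and the equation holds for every $t>0$, while $u(t)\to u_0$ weakly-$*$ as $t\to0$.

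Generalized solutions have been constructed for very wide classes of operators \cite{CP,CH,AMS,Chang}. Much less is known about their regularity. For abstract operators one has the estimates of $\partial_tu$ due to B\'enilan and Crandall \cite{BC} and to Crandall and Pierre \cite{CP}. They require $\varphi$ to be homogeneous, or $\varphi\varphi''$ to have a sign. In the symmetric case there are also $L^2$ bounds coming from the energy.

The known proofs that bounded solutions are classical concern particular operators, and start from an estimate of De Giorgi--Nash type. For the Laplacian see \cite{LSU}. For the fractional Laplacian, V\'azquez, de Pablo, Quir\'os and Rodr\'{\i}guez \cite{VPQR} obtained classical and $C^\infty$ solutions from the H\"older estimate of \cite{AC}; bounded domains are treated in \cite{BFR}. For rough kernels H\"older continuity is proved in \cite{PQR}. For fractional diffusion on manifolds there are results on weak solutions and their boundedness under curvature assumptions \cite{BBGM,CGM}, and on classical solutions for short times on conic manifolds \cite{RS}. The passage to more general operators is mentioned as a pending task in \cite[Section 7]{V}.

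These works leave open a basic question: \emph{for which operators $L$ does equation \eqref{eq:main} turn bounded data into classical solutions, with the same estimate as the heat equation?} Bonforte and Endal \cite{BE} studied the parallel question for boundedness. When $\varphi(u)=u$ the condition is
\begin{equation}\label{A}\tag{A}
P_tL^\infty\subset D(L),\qquad \|LP_t\|\le M/t\quad\text{for }0<t\le1,
\end{equation}
for some $M\ge1$. It is equivalent to the analyticity of $S_t$ in $L^1$.

\medskip
\noindent{\sc Classical solutions.} Our main result is that the condition is the same for every nonlinearity in the class \eqref{eq:phi}.

\begin{Theorem}\label{th:main}
Let $L$ be a sub-Markov generator and let $\varphi$ satisfy \eqref{eq:phi}. The following are equivalent.
\begin{itemize}
\item[\rm(a)] Condition \eqref{A} holds for some $M$.
\item[\rm(b)] For every $H\ge1$ there is $C$ such that, if $\|u_0\|\le H$, problem \eqref{eq:main} has a classical solution with
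$$
\|u(t)\|+\tau\|\partial_tu(t)\|\le C\|u_0\|,\qquad t>0.
$$
\end{itemize}
When they hold, the classical solution is unique, $\|u(t)\|\le\|u_0\|$, and $C$ depends only on $M$, $\varphi$ and $H$.
\end{Theorem}

The space $X$ carries no metric, so there is no spatial modulus of continuity from which to start. We work instead with the oscillation of $v=\varphi(u)$ in the time variable alone. The proof has three steps.

First, on a short time interval $v$ lies between two functions $c\le b$ that do not depend on time and are almost harmonic. The gap $b-c$ is hardly larger than the oscillation of $v$.

Second, a solution that stays in a thin layer around $b$ is close to a solution of the linear equation with frozen coefficient $\varphi'(\varphi^{-1}(b))$. Here we use the technique of \cite{VPQR}: the nonlinear remainder is placed under the diffusion operator, where it is controlled by the H\"older norm of the solution times a small factor. We freeze along a function of $x$, not at a point.

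Third, the comparison principle brings this information to solutions of any size. If $v$ almost reaches $b$ at one point, then slightly earlier it was close to $b$ on average around that point. The same holds for $c$, with the same average. Both things cannot happen at one point, and so the oscillation decreases. This takes the place of De Giorgi's lemma.

\medskip
\noindent{\sc Higher regularity.} In time, the solution is as regular as the nonlinearity.

\begin{Theorem}\label{th:higher}
Assume \eqref{A}, \eqref{eq:phi} and $\|u_0\|\le H$. If $\varphi\in C^{k,\gamma}_{\rm loc}(\R)$, $k\ge1$, then $u\in C^{k,\gamma}_{\rm loc}((0,\infty);L^\infty)$ and
$$
\|\partial_t^ju(t)\|\le C\tau^{-j}\|u_0\|,\qquad 1\le j\le k.
$$
If $\varphi$ is real analytic, then $\|\partial_t^ju(t)\|\le C^{j+1}j!\,\tau^{-j}$ for every $j$. The constants depend only on $M$, $\varphi$, $H$ and, in the first case, $k$.
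\end{Theorem}

\noindent{\sc Weak solutions.} Suppose that the semigroup is symmetric, that is, $S_t=P_t$ on $L^1\cap L^\infty$, and let $L_2$ be its self-adjoint generator in $L^2$. A \emph{bounded weak solution} is a function $u\in (L^2\cap L^\infty)(X\times(0,T))$ for all $T$, such that $u(t)=u_0+L_2\int_0^t\varphi(u)$ for a.e.\ $t$. We obtain an estimate of Crandall--Pierre type without any condition on $\varphi''$.

\begin{Theorem}\label{th:weak}
Assume \eqref{A}, \eqref{eq:phi} and symmetry. If $u_0\in L^1\cap L^\infty$, $\|u_0\|\le H$, then the classical solution is the only bounded weak solution, and
$$
\|\partial_tu(t)\|_{L^1}\le C(M,\varphi,H)\,\tau^{-1}\|u_0\|_{L^1}.
$$
\end{Theorem}

\noindent{\sc Fractional diffusion.} Fractional powers always satisfy \eqref{A}, so for them no hypothesis on the operator is left.

\begin{Corollary}\label{cor:frac}
Let $\mathcal A$ be any sub-Markov generator, $0<\nu<1$ and $L=-(-\mathcal A)^\nu$. Then the estimates of Theorems \ref{th:main} and \ref{th:higher} hold with $\tau$ replaced by $t$, and with constants independent of $X$ and $\mathcal A$. If $\mathcal A$ generates the minimal heat semigroup of a smooth Riemannian manifold $X$, complete or not, and $\varphi\in C^\infty$, then $u\in C^\infty(X\times(0,\infty))$.
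\end{Corollary}

Sections \ref{sec:semi} and \ref{sec:lin} contain the linear tools. The a priori estimates are proved for bounded generators in Sections \ref{sec:holder}--\ref{sec:higher}. The three theorems follow in Section \ref{sec:exist}, and the corollary in Section \ref{sec:ext}. We do not treat degenerate nonlinearities in general; see the comments in that last section.

\section{Semigroup properties}\label{sec:semi}

We first reduce matters to a class of bounded operators for which pointwise arguments are legitimate. We then prove two properties of this class.

\medskip
\noindent{\sc Bounded generators.} Let $K$ be a compact Hausdorff space. We say that $L\in\G(M)$ if $L=\lambda(Q-I)$, where $\lambda>0$, $Q$ is a positive linear operator on $C(K)$ with $Q1=1$, and
$$
\|Le^{tL}\|\le M/t\qquad\text{for }0<t\le1.
$$
No estimate below depends on $K$ or $\lambda$. The operators $e^{tL}$ and $(I-hL)^{-1}$, $h>0$, are positive and preserve constants, and $Lf(x)\le0$ if $f$ has a maximum at $x$. Moreover,
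\begin{equation}\label{eq:der}
\|L^ne^{tL}\|\le\Big(\frac{nM}{\tau(t)}\Big)^n,\qquad \|e^{tL}-e^{sL}\|\le M\frac{t-s}{s}\quad(0<s<t\le1).
\end{equation}
If $L\in\G(M)$ and $0<h\le1$, then $hL\in\G(M)$. Hence any time interval of length at most one can be rescaled to unit length without leaving the class.

\begin{Lemma}\label{lem:yosida}
Let $L$ be a sub-Markov generator satisfying \eqref{A}. Put $R_\ve=(I-\ve L)^{-1}$ and $L_\ve=LR_\ve=(R_\ve-I)/\ve$. Then $L^\infty(X)$ can be identified with the functions in some $C(K)$ that vanish at a given point, in such a way that $L_\ve$ is the restriction of an operator in $\G(6M)$.
\end{Lemma}

\pf For $n\ge1$, $R_\ve^{n+1}$ is the average of $P_s$ against the density $s^ne^{-s/\ve}/(n!\,\ve^{n+1})$. Since $\|LP_s\|\le M(1+1/s)$, we get $\|LR_\ve^{n+1}\|\le M+M/(n\ve)$. Also $\|LR_\ve\|\le2/\ve$. Therefore, for $t\le1$,
$$
\|L_\ve e^{tL_\ve}\|\le e^{-t/\ve}\sum_{n\ge0}\frac{(t/\ve)^n}{n!}\Big(M+\frac{2M}{(n+1)\ve}\Big)\le\frac{3M}t.
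$$
Gelfand's theorem identifies $L^\infty(X)$ with some $C(K_0)$. The identification preserves the norm, the order, products and composition with continuous functions. Add an isolated point $\partial$ to $K_0$ to obtain $K$. Define $Qf=f(\partial)+R_\ve(f-f(\partial))$ on $K_0$ and $Qf(\partial)=f(\partial)$. Then $Q$ is positive because $R_\ve1\le1$, and $(Q-I)/\ve\in\G(6M)$. \qed

\noindent{\sc Frozen coefficients.} Freezing the nonlinearity produces operators $aL$, where $a$ is a function with no regularity. For elliptic operators such perturbations were studied by means of heat kernels in \cite{MN,DO}. We need a bound that uses only the constant $M$. The proof starts from a principle of Perron--Frobenius theory: an eigenfunction with imaginary eigenvalue rotates along the paths of the process. That theory was applied to a different question on analyticity by Gl\"uck \cite{Gl}.

\begin{Lemma}\label{lem:change}
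If $L\in\G(M)$, $a\in C(K)$ and $\Lambda^{-1}\le a\le\Lambda$, then $aL\in\G(M')$, with $M'=M'(M,\Lambda)$.
\end{Lemma}

\pf We have $aL=\lambda\Lambda(Q'-I)$ with $Q'=(a/\Lambda)Q+(1-a/\Lambda)I$, so only the estimate needs a proof. Put $m=1/a$. We claim that there is $\ve=\ve(M,\Lambda)\in(0,1)$ such that
\begin{equation}\label{eq:axis}
\|Lf-i\xi mf\|\ge\ve|\xi|\,\|f\|\qquad\text{for all complex }f\text{ and real }\xi,\ |\xi|\ge1.
\end{equation}
By conjugation, and replacing $L$ by $L/|\xi|$, we may take $\xi=1$. Fix an integer $q\ge\max\{\Lambda,4M+2\}$, and then an integer $N$ and $\ve>0$ with
$$
2q\Lambda\sqrt{q/N}\le\frac1{16\Lambda},\qquad\sqrt{2\ve}\le\frac{q^{-N}}{16\Lambda}.
$$
Suppose that $\|f\|=f(x_0)=1$ and $\|Lf-imf\|\le\ve$.

\textsc{Step 1. Rotation along paths.} The operator $Q$ is given by a Markov kernel on the Baire sets of $K$. Let $Y_t$ be the process that starts at $x_0$ and jumps according to this kernel at the times of a Poisson process of rate $\lambda$. Put $\Theta_t=\int_0^tm(Y_r)\,dr$. Dynkin's formula gives
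$$
\frac d{dt}\E\big[e^{-i\Theta_t}f(Y_t)\big]=\E\big[e^{-i\Theta_t}(Lf-imf)(Y_t)\big].
$$
Hence, for $0\le t\le1$,
\begin{equation}\label{eq:rot}
\E|f(Y_t)-e^{i\Theta_t}|^2\le2-2\,{\rm Re}\,\E\big[e^{-i\Theta_t}f(Y_t)\big]\le2\ve.
\end{equation}

\textsc{Step 2. An interval where $\Theta$ is almost affine.} Let $D_n(t)$ be the mean of $r\mapsto m(Y_r)$ over the $q$-adic interval of length $q^{-n}$ containing $t$. By orthogonality,
$$
\sum_{n<N}\E\int_0^1|D_{n+1}-D_n|^2\,dt\le\Lambda^2 .
$$
So there are $n<N$ and a $q$-adic interval $[t_0,t_0+qh)$, $h=q^{-n-1}$, with the following property. If $t_j=t_0+jh$, $d_j=(\Theta_{t_j}-\Theta_{t_{j-1}})/h$, and $\bar d$ is the mean of $d_1,\dots,d_q$, then
$$
\frac1q\sum_{j=1}^q\E|d_j-\bar d|^2\le\frac{\Lambda^2}N.
$$
In particular $\E|d_j-d_1|\le2\Lambda\sqrt{q/N}$. Put $\zeta_j=\exp\big(i(\Theta_{t_1}+(j-1)hd_1)\big)$. These variables are determined by the path up to time $t_1$. From \eqref{eq:rot} and $h\ge q^{-N}$,
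\begin{equation}\label{eq:pred}
\E|f(Y_{t_j})-\zeta_j|\le\sqrt{2\ve}+2qh\Lambda\sqrt{q/N}\le\frac h{8\Lambda},\qquad1\le j\le q.
\end{equation}

\textsc{Step 3. Contradiction.} Since $h/\Lambda\le hd_1\le1$, we have $|\zeta_q-\zeta_{q-1}|\ge h/(2\Lambda)$. Consider the random function
$$
G(y)=\min\{1,\,2\Lambda h^{-1}|f(y)-\zeta_q|\}.
$$
By \eqref{eq:pred}, $\E\,G(Y_{t_q})\le1/4$ and $\E\,G(Y_{t_{q-1}})\ge3/4$. On the other hand, the Markov property at time $t_1$ and \eqref{eq:der} bound the difference of these two expectations by
$$
\|e^{(q-1)hL}-e^{(q-2)hL}\|\le\frac M{q-2}\le\frac14.
$$
This proves \eqref{eq:axis}.

\textsc{Step 4. The resolvent.} Let $c=\ve/\Lambda$ and $z=x+i\xi$, $x\ge1$. As $e^{taL}$ is a contraction, $\|(z-aL)^{-1}\|\le1/x$. If $x<c|\xi|/2$, then \eqref{eq:axis} gives $\|(z-aL)f\|\ge c|\xi|\,\|f\|/2$. In all cases $\|z(z-aL)^{-1}\|\le4/c$. Such a bound on the half-plane ${\rm Re}\,z\ge1$ implies $\|aLe^{taL}\|\le M'/t$ for $t\le1$, with $M'$ depending only on $c$; see \cite[Propositions 2.1.1 and 2.1.11]{Lu}. \qed

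\noindent{\sc Spreading of positivity.} For a positive analytic semigroup, an orbit that vanishes at a point at one positive time vanishes there at all times; see \cite[Appendix A]{Ge}. We adapt the usual proof of this fact to get a uniform version. Its conclusion does not involve the coefficient $a$, and this will be essential.

\begin{Lemma}\label{lem:spread}
Given $M$, $\Lambda$ and $\eta>0$, there is $\sigma>0$ with the following property. Let $L$ and $a$ be as in Lemma \ref{lem:change}, and let $G\in C(K)$, $0\le G\le1$. If $e^{t_1aL}G(x_0)\le\sigma$ for some $x_0\in K$ and $t_1\in[1/2,1]$, then $(I-L)^{-1}G(x_0)\le\eta$.
\end{Lemma}

\pf Write $T_t=e^{taL}$ and fix $\rho\in(0,1/8]$ with $\Lambda(2+\Lambda)\rho\le\eta$. Put $g=T_\rho G$ and $r_0=\rho^2/M'$. By \eqref{eq:der}, $\|T_rg-g\|\le\rho$ for $0\le r\le r_0$. Hence $(g-\rho)_+\le T_rg$ for such $r$. The function $F(t)=T_t(g-\rho)_+(x_0)$ therefore satisfies
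$$
F(t_1-\rho-r)\le T_{t_1}G(x_0)\le\sigma,\qquad0\le r\le r_0.
$$
Thus $F\le\sigma$ on a subinterval of $[1/4,1]$ of length $r_0$.

The functions on $(0,\infty)$ with $0\le F\le1$ and $|F^{(n)}|\le(nM'/\tau)^n$ for all $n\ge1$ form a compact subset of $C^\infty(0,\infty)$. All of them are real analytic, so one that vanishes on an interval vanishes identically. By compactness and dominated convergence, $\int_0^\infty e^{-t/\Lambda}F(t)\,dt\le\rho$ if $\sigma$ is small in terms of $M'$, $\Lambda$ and $\rho$.

Now $T_{t+\rho}G(x_0)\le F(t)+\rho$. So $w=\int_0^\infty e^{-t/\Lambda}T_tG\,dt$ satisfies $w(x_0)\le(2+\Lambda)\rho$. Dividing the identity $w/\Lambda-aLw=G$ by $a$ and using $w\ge0$, we get $(I-L)w\ge G/\Lambda$. Hence $(I-L)^{-1}G\le\Lambda w$. \qed

\section{The linear problem}\label{sec:lin}

\subsection{A maximum principle}

\begin{Lemma}\label{lem:max}
Let $L$ be a sub-Markov generator on $L^\infty(X)$, or an element of $\G(M)$. Let $W$ be continuous on $[0,T]$ and $C^1$ on $(0,T]$ in the uniform norm, with $W(t)\in D(L)$ for $t>0$. Suppose that $\partial_tW=a(t)LW+g$, where $\Lambda^{-1}\le a(t)\le\Lambda$ and $g$ is bounded and continuous. Then
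$$
\|W(t)\|\le\|W(0)\|+\int_0^t\|g(r)\|\,dr.
$$
\end{Lemma}

\pf Let $f\in D(L)$, $h>0$, $F=f-haLf$ and $\theta=1/(\Lambda a)\in[\Lambda^{-2},1]$. Then $(I-hL/\Lambda)f=(1-\theta)f+\theta F$. Hence $\|f\|\le\|(1-\theta)f+\theta F\|$, which forces $\|f\|\le\|F\|$. Taking $f=W(t)$ and $a=a(t)$ we get
$$
\|W(t)\|\le\|W(t-h)\|+h\|g(t)\|+o(h),
$$
and the result follows by integration. \qed

\subsection{Regularity of the linear problem}

Fix $0<\alpha<1$. For a continuous function $f$ on $[0,1]$ with values in a Banach space we put
$$
\tn f=\sup_t\|f(t)\|+\sup_{0\le s<t\le1}\Big(\frac t{t-s}\Big)^\alpha\|f(t)-f(s)\|.
$$
This norm is submultiplicative on functions with values in $C(K)$. Considering separately the cases $t-s\le\delta t$ and $t-s>\delta t$, we obtain
\begin{equation}\label{eq:interp}
\tn f\le2\delta^{1-\alpha}\sup_t\|tf'(t)\|+3\delta^{-\alpha}\sup_t\|f(t)\|,\qquad0<\delta\le1/2.
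\end{equation}
The next lemma is the classical maximal H\"older regularity for analytic semigroups \cite[Section 4.3]{Lu}. We include the proof to make the dependence of the constant clear.

\begin{Lemma}\label{lem:schauder}
Let $B$ be a bounded operator on a Banach space and $T_t=e^{tB}$. Assume $\|T_t\|\le M$ and $\|BT_t\|\le M/t$ for $0<t\le1$. Put
$$
\I g(t)=\int_0^tBT_{t-r}g(r)\,dr.
$$
Then $\tn{\I g}\le C\tn g$ and $\tn{T_{(\cdot)}f_0}\le C\|f_0\|$, with $C=C(M,\alpha)$.
\end{Lemma}

\pf The second bound follows from \eqref{eq:interp}. Let $\tn g=1$. From
$$
\I g(t)=\int_0^tBT_{t-r}(g(r)-g(t))\,dr+(T_t-I)g(t)
$$
we get $\|\I g(t)\|\le M/\alpha+M+1$. It remains to estimate the increments with $h=t-s\le t/2$. We have
$$
\begin{aligned}
\I g(t)-\I g(s)={}&\int_0^s(BT_{t-r}-BT_{s-r})(g(r)-g(s))\,dr+\int_s^tBT_{t-r}(g(r)-g(t))\,dr\\
&+(T_t-T_s)g(s)+(T_h-I)(g(t)-g(s)).
\end{aligned}
$$
Since $\|B^2T_r\|\le4M^2/r^2$, the first term is at most
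$$
4M^2\int_0^\infty\frac h{\rho(\rho+h)}\Big(\frac\rho s\Big)^\alpha d\rho=C(h/s)^\alpha.
$$
The other three are bounded by $C(h/t)^\alpha$, $Mh/s$ and $C(h/t)^\alpha$. \qed

\begin{Proposition}\label{prop:variable}
Let $L\in\G(M)$ and $a,g\in C^\alpha([0,1];C(K))$, with $\Lambda^{-1}\le a\le\Lambda$ and $\|a(t)-a(s)\|\le A|t-s|^\alpha$. If $z\in C^1([0,1];C(K))$ solves $\partial_tz=aLz+g$, then
$$
\|\partial_tz\|_{C^\alpha([1/2,1])}+\|Lz\|_{C^\alpha([1/2,1])}\le C\big(\sup_t\|z(t)\|+\|g\|_{C^\alpha([0,1])}\big),
$$
with $C=C(M,\Lambda,A,\alpha)$.
\end{Proposition}

\pf By rescaling short subintervals we may assume that $A$ is as small as we please. Put $B=a(0)L$, which belongs to $\G(M')$, and $p=a/a(0)-1$, so that $\tn p\le2\Lambda A$. The function $y=tz$ satisfies
$$
\partial_ty=By+pBy+z+tg,\qquad y(0)=0.
$$
Thus $By=\I(pBy+z+tg)$, and
$$
\tn{By}\le C\big(A\tn{By}+\tn z+\|g\|_{C^\alpha}\big).
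$$
The left-hand side is finite because $B$ is bounded. Since $t\partial_tz=(1+p)By+tg$, inequality \eqref{eq:interp} with $\delta$ small allows us to replace $\tn z$ by $\sup\|z\|$ plus a small multiple of $\tn{By}+\sup\|g\|$. After absorption, $\tn{By}\le C(\sup\|z\|+\|g\|_{C^\alpha})$. Finally $Lz=By/(ta(0))$. \qed

\noindent\emph{Remark.} The proof works in any Banach space of functions on which multiplication by $a$ has norm at most $\|a\|$, provided the operators $a(t_0)L$ satisfy there the hypotheses of Lemma \ref{lem:schauder}. We shall use this in $L^1$.

\section{H\"older regularity in time}\label{sec:holder}
 
In Sections \ref{sec:holder}--\ref{sec:higher} we take $L\in\G(M)$. We continue $\varphi$ affinely outside $[-H-1,H+1]$, put $\beta=\varphi^{-1}$, and choose $\Lambda\ge1$ so that
$$
\Lambda^{-1}\le\varphi',\,\beta'\le\Lambda,\qquad[\varphi']_{C^\gamma(\R)},\ [\beta']_{C^\gamma(\R)}\le\Lambda.
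$$
Then \eqref{eq:main} is a globally Lipschitz ordinary differential equation in $C(K)$. In terms of $v=\varphi(u)$ it reads
\begin{equation}\label{eq:v}
\partial_t\beta(v)=Lv,\qquad\text{or}\qquad\partial_tv=\varphi'(u)Lv.
\end{equation}

The comparison principle holds. Indeed, the difference $z$ of two solutions $u$ satisfies $\partial_tz=L(pz)$ with $0<p\le\Lambda$, that is,
$$
(\partial_t+\lambda\Lambda)z=\lambda Q(pz)+\lambda(\Lambda-p)z,
$$
and Picard iteration preserves the sign of $z$. Constants are solutions, so $\|u(t)\|\le\|u(0)\|$. In particular $\|v\|\le V:=\Lambda H$ if $\|u(0)\|\le H$. Lemma \ref{lem:max}, applied to $v-b$, gives
\begin{equation}\label{eq:layer}
\|v(t)-b\|\le\|v(0)-b\|+\Lambda t\|Lb\|\qquad\text{for every }b\in C(K).
\end{equation}

In this section $\alpha=1/2$, and the constants depend only on $M$, $\Lambda$, $\gamma$, $V$ and on any parameter explicitly given. We begin with solutions confined to a thin layer.

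\begin{Lemma}\label{lem:thin}
There are $\delta_0\in(0,1)$ and $C$ with the following property. Let $v$ solve \eqref{eq:v} on $[0,1]$, let $b\in C(K)$, and assume $\sup_t\|v(t)-b\|\le\delta\le\delta_0$. Put $a=1/\beta'(b)$ and $T_t=e^{taL}$. Then
\begin{align}
\tn{v-b}&\le C(\delta+\|Lb\|),\label{eq:thin1}\\
\|v(t)-b-T_t(v(0)-b)\|&\le C(\delta^{1+\gamma}+\|Lb\|),\qquad0\le t\le1.\label{eq:thin2}
\end{align}
\end{Lemma}

\pf Let $B=aL$, $f=v-b$ and
$$
e=a\big(\beta(v)-\beta(b)\big)-f=a\int_0^f\big(\beta'(b+r)-\beta'(b)\big)\,dr.
$$
The last expression shows that $\tn e\le\Lambda^2\delta^\gamma\tn f$. The equation becomes
$$
\partial_t(f+e)=B(f+e)-Be+Bb.
$$
By Duhamel's formula,
$$
f(t)-T_tf(0)=T_te(0)-e(t)-\I e(t)+\int_0^tT_rBb\,dr.
$$
Lemmas \ref{lem:change} and \ref{lem:schauder} now give
$$
\tn{f-T_{(\cdot)}f(0)}\le C\delta^\gamma\tn f+C\|Lb\|,\qquad\tn{T_{(\cdot)}f(0)}\le C\delta.
$$
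As $f$ is $C^1$ in time, $\tn f$ is finite and can be absorbed if $\delta_0$ is small. Both estimates follow. \qed

The next lemma carries this information over to solutions of any size.

\begin{Lemma}\label{lem:growth}
Given $\eta>0$ there is $\sigma\in(0,1)$ with the following property. Let $v$ solve \eqref{eq:v} on $[0,1]$ and let $b\in C(K)$ satisfy $0\le b-v(0)\le3V$ and $\|Lb\|\le\sigma$. If
$$
b(x_0)-v(x_0,t_1)\le\sigma\quad\text{for some }x_0\in K,\ t_1\in[1/2,1],
$$
then $(I-L)^{-1}(b-v(0))(x_0)\le\eta$. The same holds with $b-v$ replaced by $v-b$ throughout.
\end{Lemma}

\pf Take $\delta\le\delta_0/2$ and $\sigma=\delta^{1+\gamma}/\Lambda$. Let $w$ be the solution of \eqref{eq:v} with $w(0)=\max\{v(0),b-\delta\}$. Then $w\ge v$ by comparison, and $\|w(t)-b\|\le2\delta$ by \eqref{eq:layer}. We have $w(0)-b=-\delta G$, where
$$
G=\min\Big\{1,\frac{b-v(0)}\delta\Big\}\ge\frac{b-v(0)}{3V}.
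$$
Estimate \eqref{eq:thin2} for $w$ yields
$$
\delta\,T_{t_1}G(x_0)\le b(x_0)-w(x_0,t_1)+C\delta^{1+\gamma}\le\sigma+C\delta^{1+\gamma}.
$$
Hence $T_{t_1}G(x_0)\le C\delta^\gamma$. If $\delta$ is small, Lemma \ref{lem:spread} gives $(I-L)^{-1}G(x_0)\le\eta/(3V)$, as required. For the last assertion, apply the first one to $-v$ and the nonlinearity $-\beta(-\,\cdot\,)$. \qed

We now construct the functions to which this lemma will be applied. For a solution on $[-1,0]$ write
$$
\omega(r)=\max\{v(x,t)-v(x,t'):\ x\in K,\ t,t'\in[-r,0]\}.
$$

\begin{Lemma}\label{lem:envelope}
Let $v$ solve \eqref{eq:v} on $[-1,0]$, with $\|v\|\le V$. For every $\kappa>0$ there are $b,c\in C(K)$ such that $c\le v(t)\le b$ for $-1/2\le t\le0$, and
$$
b-c\le\omega(1)+4Ve^{-\kappa/(2\Lambda)},\qquad\|Lb\|,\ \|Lc\|\le2\kappa V.
$$
\end{Lemma}

\pf Let $\overline v$ and $\underline v$ be the pointwise maximum and minimum of $v$ over $t\in[-1,0]$. They belong to $C(K)$. Put
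$$
b_0=(I-L/\kappa)^{-1}\overline v,\qquad c_0=(I-L/\kappa)^{-1}\underline v,\qquad\chi(t)=2Ve^{-\kappa(t+1)/\Lambda}.
$$
Then $b_0-c_0\le\omega(1)$ and $Lb_0=\kappa(b_0-\overline v)$, so $\|Lb_0\|\le2\kappa V$. The same bound holds for $Lc_0$.

Suppose that $v-b_0-\chi$ has a positive maximum over $K\times[-1,0]$. It is not attained at $t=-1$. At the maximum point $\partial_tv\ge\chi'=-\kappa\chi/\Lambda$, and hence $Lv=\beta'(v)\partial_tv\ge-\kappa\chi$. But at that point we also have
$$
Lv\le Lb_0\le\kappa(b_0-v)<-\kappa\chi,
$$
a contradiction. Thus $v\le b_0+\chi$, and in the same way $v\ge c_0-\chi$. Take $b=b_0+\chi(-1/2)$ and $c=c_0-\chi(-1/2)$. \qed

\begin{Proposition}\label{prop:osc}
Given $\omega_0>0$ there is $\theta\in(0,1)$ such that $\omega(\theta)\le\omega_0$ for every solution of \eqref{eq:v} on $[-1,0]$ with $\|v\|\le V$.
\end{Proposition}

\pf Take $\eta=\omega_0/4$ and the corresponding $\sigma$ from Lemma \ref{lem:growth}. Choose $\kappa$, and then $h\le1/2$, so that
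$$
4Ve^{-\kappa/(2\Lambda)}\le\sigma/2,\qquad4\kappa Vh\le\min\{\sigma,\eta\}.
$$
We claim that
\begin{equation}\label{eq:decay}
\omega(h/2)\le\max\{\omega_0,\ \omega(1)-\sigma/2\}.
\end{equation}
If not, $v(x_0,t_1)-v(x_0,t_2)$ exceeds the right-hand side for some $x_0\in K$ and $t_1,t_2\in[-h/2,0]$. With $b$ and $c$ from Lemma \ref{lem:envelope},
$$
\big(b(x_0)-v(x_0,t_1)\big)+\big(v(x_0,t_2)-c(x_0)\big)\le\sigma,
$$
and both terms are nonnegative. Moreover $b-c\le2V+\sigma/2\le3V$.

Rescale $[-h,0]$ to $[0,1]$, which replaces $L$ by $hL$. We have $\|hLb\|,\|hLc\|\le\sigma$, so Lemma \ref{lem:growth} applies to $b$ and to $c$. With $R=(I-hL)^{-1}$, it gives
$$
R\big(b-v(-h)\big)(x_0)\le\eta,\qquad R\big(v(-h)-c\big)(x_0)\le\eta.
$$
Adding these inequalities and using $\|f-Rf\|\le h\|Lf\|$, we find
$$
(b-c)(x_0)\le2\eta+4\kappa Vh<\omega_0.
$$
This is impossible, since $(b-c)(x_0)\ge v(x_0,t_1)-v(x_0,t_2)>\omega_0$.

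Inequality \eqref{eq:decay} can be iterated by rescaling. As $\omega(1)\le2V$, we may take $\theta=(h/2)^n$ with $n\ge4V/\sigma$. \qed

\begin{Theorem}\label{th:holder}
Every solution of \eqref{eq:v} on $[0,\infty)$ with $\|v\|\le V$ satisfies
$$
\|v(t)-v(s)\|\le C\Big(\frac{t-s}{\tau(t)}\Big)^{1/2},\qquad0\le s<t.
$$
\end{Theorem}

\pf Apply Proposition \ref{prop:osc} on $[t-\tau,t]$, after rescaling, with $\omega_0=\delta_0$. Let $h=\theta\tau$ and let $b$ be the mean of $v$ over $[t-h,t]$. On this interval $\|v-b\|\le\delta_0$. Integrating the equation,
$$
\|hLb\|=\|\beta(v(t))-\beta(v(t-h))\|\le\Lambda\delta_0.
$$
We rescale $[t-h,t]$ to $[0,1]$ and use \eqref{eq:thin1}. This gives the estimate for $s\ge t-h$. For smaller $s$ it follows from $\|v\|\le V$. \qed

\section{Classical solutions}\label{sec:classical}

We denote by $\|f\|_{\alpha,t}$ the $C^\alpha$ norm of $f$ on $J_t=[t-\tau/2,t]$, computed after rescaling this interval to unit length. Proposition \ref{prop:variable} applied on $J_t$ gives a bound on the right half of $J_t$. Since $J_t$ is covered by the right halves of a bounded number of intervals $J_{t'}$, $t'\in J_t$, of comparable length, we obtain bounds on all of $J_t$. We use this without further comment.

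\begin{Proposition}\label{prop:first}
If $\|u(0)\|\le H$, then
$$
\|\partial_tu\|_{\gamma,t}+\|\partial_tv\|_{\gamma,t}\le C\tau^{-1}\|u(0)\|,\qquad t>0,
$$
with $C=C(M,\Lambda,\gamma,H)$.
\end{Proposition}

\pf Put $a=\varphi'(u)$. By Theorem \ref{th:holder}, $\|a\|_{\gamma/2,t}\le C$. We apply Proposition \ref{prop:variable} to $\partial_tv=aLv$, with $\alpha=\gamma/2$. Since $Lv=\partial_tu$ and $\|v\|\le\Lambda\|u(0)\|$, we get $\|\partial_tu(t)\|\le C\tau^{-1}\|u(0)\|$. Consequently $\|a\|_{\gamma,t}\le C$. A second application, now with $\alpha=\gamma$, gives the result. \qed

\section{Higher regularity}\label{sec:higher}

\begin{Proposition}\label{prop:higher}
If $\varphi\in C^{k,\gamma}([-H-1,H+1])$ and $\|u(0)\|\le H$, then
$$
\|\partial_t^ju\|_{\gamma,t}+\|\partial_t^jv\|_{\gamma,t}\le C\tau^{-j}\|u(0)\|,\qquad1\le j\le k,
$$
with $C=C(M,\varphi,H,k)$.
\end{Proposition}

\pf As $L$ is bounded, $u$ and $v$ are $C^k$ in time. The case $j=1$ is Proposition \ref{prop:first}. Assume the estimate up to order $j\le k-1$. By the chain rule, $a=\varphi'(u)$ satisfies $\|\partial_t^ia\|_{\gamma,t}\le C\tau^{-i}$ for $i\le j$. The function $z=\partial_t^jv$ solves
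$$
\partial_tz=aLz+g,\qquad g=\sum_{i=1}^j\binom ji\,\partial_t^ia\;\partial_t^{j-i+1}u,
$$
and $\|g\|_{\gamma,t}\le C\tau^{-j-1}\|u(0)\|$. Proposition \ref{prop:variable} gives the required bounds for $\partial_tz=\partial_t^{j+1}v$ and $Lz=\partial_t^{j+1}u$. \qed

To prove analyticity we introduce a complex parameter in the time scale, following Angenent \cite{An}.

\begin{Proposition}\label{prop:analytic}
If $\varphi$ is real analytic in $(-H-1,H+1)$ and $\|u(0)\|\le H$, then $\|\partial_t^ju(t)\|\le C^{j+1}j!\,\tau^{-j}$ for all $j$, with $C=C(M,\varphi,H)$.
\end{Proposition}

\pf Put $\psi=\varphi'\circ\beta$. Fix $t_0>0$ and $0<\ve<1$, and let
$$
v_0=v(t_0),\qquad h=\ve\tau(t_0),\qquad B=h\psi(v_0)L.
$$
Then $B\in\G(M')$, and $\|Bv_0\|\le C\ve$ by Proposition \ref{prop:first}. We work in the Banach algebra of complex functions with $\tn g<\infty$, $\alpha=1/2$. Let $\mathcal Jg(t)=\int_0^te^{(t-r)B}g(r)\,dr$. Since $\partial_t\mathcal Jg=\I g+g$, we have $\tn{\mathcal Jg}\le C\tn g$.

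For $\zeta\in\mathbb C$, $|\zeta-1|<\rho$, consider the equation
\begin{equation}\label{eq:fixed}
g=p\,\I g+(1+p)Bv_0,\qquad p=\zeta\,\frac{\psi(v_0+\mathcal Jg)}{\psi(v_0)}-1.
\end{equation}
Taylor's formula gives $\psi(v_0+f)/\psi(v_0)=1+\sum_{n\ge1}c_nf^n$, with $c_n\in C(K)$ and $\|c_n\|\le C^n$. So, if $\rho$ is small and $\tn g\le\rho$, then $p$ is holomorphic in $(\zeta,g)$, Lipschitz in $g$ with constant $C$, and $\tn p\le C\rho$. Choose $\rho$ small, and then $\ve$ so that $\|Bv_0\|\le\rho/4$. The right-hand side of \eqref{eq:fixed} is then a contraction of the ball $\tn g\le\rho$. Its fixed point depends holomorphically on $\zeta$.

The function $w=v_0+\mathcal Jg$ satisfies $\partial_tw=(1+p)Bw=\zeta h\psi(w)Lw$ and $w(0)=v_0$. For real $\zeta$, uniqueness for ordinary differential equations gives $w(1)=v(t_0+\zeta h)$. Hence $v$ extends holomorphically to the disc $|t-t_0-h|<\rho h$, and stays there within distance $C\rho$ of $v_0$. For $\rho$ small, $u=\beta(v)$ also has a bounded holomorphic extension to this disc. Every $t>0$ has the form $t_0+\ve\tau(t_0)$, so Cauchy's estimates finish the proof. \qed

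\section{Existence, uniqueness and the converse}\label{sec:exist}

We return to a general sub-Markov generator $L$ on $L^\infty(X)$.

\subsection{Bounded data}

Assume \eqref{A} and $\|u_0\|\le H$. We prove that (a) implies (b) in Theorem \ref{th:main}, together with uniqueness and Theorem \ref{th:higher}.

\textsc{Step 1. Approximation.} Let $u^\ve$ solve $\partial_tu^\ve=L_\ve v^\ve$, where $v^\ve=\varphi(u^\ve)$ and $u^\ve(0)=u_0$. By Lemma \ref{lem:yosida}, and since $\varphi(0)=0$, all the estimates of Sections \ref{sec:holder}--\ref{sec:higher} hold uniformly in $\ve$. Put $U^\ve(t)=\int_0^tv^\ve$ and $W^\ve=R_\ve U^\ve$. Then $W^\ve(t)\in D(L)$ and
$$
LW^\ve=u^\ve-u_0,\qquad W^\ve-U^\ve=\ve(u^\ve-u_0),\qquad\partial_tW^\ve=v^\ve+\ve\partial_tu^\ve.
$$
The difference $Z=W^\ve-W^{\ve'}$ therefore satisfies
$$
\partial_tZ=aLZ+\ve\partial_tu^\ve-\ve'\partial_tu^{\ve'},\qquad Z(0)=0,
$$
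where $a=\int_0^1\varphi'(ru^\ve+(1-r)u^{\ve'})\,dr$. We have $\|\ve\partial_tu^\ve\|\le\min\{2V,C\ve/\tau\}$, which tends to zero in $L^1(0,T)$. By Lemma \ref{lem:max}, $W^\ve$ and $U^\ve$ converge in $C([0,T];L^\infty)$ to a common limit $U$.

\textsc{Step 2. The limit.} On compact subintervals of $(0,\infty)$ the functions $U^\ve$ are bounded in $C^{2,\gamma}$. By interpolation, $v^\ve\to v$ and $u^\ve\to u=\beta(v)$ in $C^1_{\rm loc}((0,\infty);L^\infty)$. All the estimates pass to the limit, including those of Propositions \ref{prop:higher} and \ref{prop:analytic}.

Since $R_\ve v^\ve=v^\ve+\ve\partial_tu^\ve\to v$ and $LR_\ve v^\ve=\partial_tu^\ve\to\partial_tu$, and $L$ is closed, we get $v(t)\in D(L)$ and $\partial_tu=Lv$. In the same way,
\begin{equation}\label{eq:integrated}
u(t)-u_0=LU(t),\qquad U(t)=\int_0^t\varphi(u).
\end{equation}
Thus $\langle u(t)-u_0,\psi\rangle=\langle U(t),L_*\psi\rangle\to0$ as $t\to0$, for $\psi$ in the dense set $D(L_*)$. So $u$ is a classical solution.

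\textsc{Step 3. Uniqueness.} Every classical solution satisfies \eqref{eq:integrated}, because $L$ is weakly-$*$ closed. Given two of them, the difference $Z$ of the corresponding functions $U$ solves $\partial_tZ=aLZ$, $Z(0)=0$. Here $a$ is a mean value of $\varphi'$, and it lies between two positive constants. Lemma \ref{lem:max} gives $Z=0$. \qed

\subsection{Necessity of analyticity}

Assume (b) in Theorem \ref{th:main}. Let $\|f\|\le1$, let $u^\ve$ be the solution with datum $\ve f$, and put $z^\ve=u^\ve/\ve$ and $a=\varphi'(0)$. Then $\partial_tz^\ve=L(az^\ve+e^\ve)$, where $\sup_t\|e^\ve(t)\|\to0$ as $\ve\to0$. For $\psi\in D(L_*)$,
$$
\frac d{dr}\langle z^\ve(r),S_{a(t-r)}\psi\rangle=\langle e^\ve(r),S_{a(t-r)}L_*\psi\rangle.
$$
Hence $z^\ve(t)\to P_{at}f$ weakly-$*$. The estimate in (b) then gives
$$
\|P_{at}f-P_{as}f\|\le C\,\frac{t-s}s,\qquad0<s<t\le1.
$$
Differentiating $\langle P_rf,\psi\rangle$ we obtain $|\langle P_rf,L_*\psi\rangle|\le Cr^{-1}\|\psi\|_{L^1}$ for $r<a$. This means that $P_rf\in D(L)$ and $\|LP_rf\|\le C/r$. As $P_t$ is a contraction, \eqref{A} follows. The proof of Theorem \ref{th:main} is complete. \qed

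\subsection{Integrable data}

We prove Theorem \ref{th:weak}. By symmetry, $R_\ve$ is also a contraction in $L^1$. So the approximate problem can be solved in $L^1\cap L^\infty$, and
$$
\frac d{dt}\|u^\ve\|_{L^1}\le\ve^{-1}\big(\|R_\ve v^\ve\|_{L^1}-\|v^\ve\|_{L^1}\big)\le0.
$$
If $a$ does not depend on time and $\Lambda^{-1}\le a\le\Lambda$, the operator $aL_\ve$ is symmetric with respect to the measure $\mu/a$. By duality, the bounds given by Lemma \ref{lem:change} hold in $L^1(\mu/a)$. They then hold in $L^1(\mu)$ with an extra factor $\Lambda^2$.

We may therefore apply Proposition \ref{prop:variable} in $L^1$, as explained in the remark after it, to the equation $\partial_tv^\ve=\varphi'(u^\ve)L_\ve v^\ve$. The coefficient satisfies $\|\varphi'(u^\ve)\|_{\gamma,t}\le C$ in the uniform norm. We get $\|\partial_tu^\ve(t)\|_{L^1}\le C\tau^{-1}\|u_0\|_{L^1}$. By Fatou's lemma, $u$ inherits this estimate and the bound $\|u(t)\|_{L^1}\le\|u_0\|_{L^1}$.

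In \eqref{eq:integrated}, both $U(t)$ and $LU(t)$ now belong to $L^1\cap L^\infty$. The resolvents of $L$ and $L_2$ agree on this space, so $U(t)\in D(L_2)$ and $u$ is a bounded weak solution. For uniqueness we use the argument of Oleinik, Kalashnikov and Chzhou \cite{OKC}. If $\tilde u$ is another such solution and $Z(t)=\int_0^t(\varphi(u)-\varphi(\tilde u))$, then
$$
\int_0^T\langle u-\tilde u,\varphi(u)-\varphi(\tilde u)\rangle\,dt=\int_0^T\langle L_2Z,\partial_tZ\rangle\,dt=-\tfrac12\|(-L_2)^{1/2}Z(T)\|_{L^2}^2\le0.
$$
As $\varphi$ is strictly increasing, $u=\tilde u$. \qed

\section{Extensions and comments}\label{sec:ext}

\noindent{\sc Fractional powers.} We prove Corollary \ref{cor:frac}. The semigroup generated by $L=-(-\mathcal A)^\nu$ is
$$
P_t=\int_0^\infty\eta_t(r)\,e^{r\mathcal A}\,dr,
$$
where $\eta_t$ is the probability density with Laplace transform $e^{-t\lambda^\nu}$. It is classical that $\|\partial_t\eta_t\|_{L^1}=M_\nu/t$, with $M_\nu<\infty$; see \cite[Section IX.11]{Y}. Hence $hL$ satisfies \eqref{A} for every $h>0$, with a constant that depends only on $\nu$. The first assertion follows by rescaling time.

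Let now $\mathcal A=\Delta$ on a manifold. We have
$$
(I-L)^{-1}=\int_0^\infty\rho(r)e^{r\Delta}\,dr,\qquad\rho(r)=\int_0^\infty e^{-t}\eta_t(r)\,dt\le\frac{r^{\nu-1}}{\Gamma(\nu)},\qquad\int_0^\infty\rho=1.
$$
Fix an irrational $\vartheta\in(0,\nu]$. Put $\mathcal E_0=L^\infty$ and $\mathcal E_n=L^\infty\cap C^{n\vartheta}_{\rm loc}$ for $n\ge1$. By the interior estimates for the heat equation, if $g\in\mathcal E_n$, then the $C^{(n+1)\vartheta}$ norm of $e^{r\Delta}g$ on a compact set is at most $C(1+r^{-\vartheta/2})$. So $(I-L)^{-1}$ maps bounded subsets of $\mathcal E_n$ into bounded subsets of $\mathcal E_{n+1}$.

By Theorem \ref{th:higher} and the closedness of $L$,
$$
\partial_t^jv=(I-L)^{-1}\big(\partial_t^jv-\partial_t^{j+1}u\big),\qquad j\ge0,
$$
and all time derivatives of $u$ and $v$ are bounded in $\mathcal E_0$, locally uniformly in $t>0$. If they are all bounded in $\mathcal E_n$, this identity bounds those of $v$ in $\mathcal E_{n+1}$. The chain rule then does the same for $u=\beta(v)$. By induction, $u\in C^\infty(X\times(0,\infty))$. \qed

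\noindent{\sc Other operators.} Symmetric uniformly elliptic operators in divergence form, with bounded measurable coefficients and Dirichlet conditions, satisfy \eqref{A} on every open subset of $\R^N$ \cite{Ou}. Our estimates then hold up to the boundary, however irregular it is. For symmetric semigroups on doubling spaces, \eqref{A} follows from upper bounds of Poisson type for the heat kernel \cite{DR}. This covers symmetric jump kernels comparable to $|x-y|^{-N-2\nu}$, by \cite{CK}. In all these cases no lower bound for the heat kernel is needed.

\medskip
\noindent{\sc Operators that do not regularize.} For $L=\partial_x$ condition \eqref{A} fails. Equation \eqref{eq:main} is then a scalar conservation law, and shocks appear. The condition also fails for the Ornstein--Uhlenbeck operator \cite{DS}, although this operator is symmetric and locally elliptic. By Theorem \ref{th:main}, no nonlinearity in the class \eqref{eq:phi} restores estimate (b) in that case.

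\medskip
\noindent{\sc Degenerate nonlinearities.} If $P_t1=1$ we may subtract constants from $u$ and from $\varphi$. Then only the values of $\varphi$ near the interval $[\operatorname{ess\,inf}u_0,\operatorname{ess\,sup}u_0]$ matter. The results therefore apply to $\varphi(u)=u^m$, $m>0$, and to $\varphi(u)=\log u$, for data bounded above and bounded away from zero. They do not cover solutions that reach a level where $\varphi'$ vanishes or blows up. Lemmas \ref{lem:thin} and \ref{lem:envelope} both use uniform parabolicity, and we do not know what should replace them in that situation.

\end{document}
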